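# Graphs with small second eigenvalue: finiteness in Hoffman's problem and the exact threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the graphs with second largest eigenvalue at most $\lambda$ have finitely many minimal forbidden induced subgraphs if and only if $\lambda<\lambda^*-1=1.0198\ldots$, where $\lambda^*$ is the constant in the Jiang–Polyanskii theorem on smallest eigenvalues. Second eigenvalues become dense exactly at this threshold, which solves a problem of Wu, Qian and Peng. The range includes Hoffman's class $\lambda_2\le1$. We show that this class consists of one known family and the induced subgraphs of finitely many one-parameter families. Finally, the class $\lambda_k\le\lambda$ has a finite characterization for every $k$ if and only if $\lambda\le 1$.

## 1. Introduction

Graphs are simple, and they are finite except in Section 3 and the proof of Theorem 4. Let $\lambda_k(G)$ and $\mu_k(G)$ be the $k$-th largest and $k$-th smallest eigenvalues of the adjacency matrix $A(G)$. Put $\lambda_k(G)=-\infty$ if $G$ has fewer than $k$ vertices. By interlacing, the class
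$$\mathcal G_k(\lambda)=\{G:\lambda_k(G)\le\lambda\}$$
is closed under induced subgraphs. Call such a class *finitely based* if it has finitely many minimal forbidden induced subgraphs.

Let $\Lambda_k$ be the set of $k$-th largest eigenvalues of connected graphs. Let $c_k$ be the least $c$ such that every real number greater than $c$ is a limit point of $\Lambda_k$. Finally, put
$$\lambda^*=\beta^{1/2}+\beta^{-1/2}=2.0198\ldots,\qquad\text{where }\beta\text{ is the real root of }\beta^3=\beta+1 .$$

### Previous results

**Hoffman's problem.** Hoffman asked for a characterization of $\mathcal G_2(1)$; see Cvetković [5]. The answer is known in subclasses such as claw-free graphs [4] and planar graphs [7]. Chen, Cha and Shan [1] recently proved that a graph with clique number at least $90$ lies in $\mathcal G_2(1)$ if and only if
$$I-A(G)+bb^{\mathsf T}\succeq0\quad\text{for some }b\in\{0,1\}^{V(G)}.\tag{1}$$
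The graphs satisfying (1) were classified by Chen, Liu, Shan and Stanić [3] in terms of generalized line graphs and exceptional graphs. The general problem is recorded as open in [1].

**Finite bases.** Cvetković and Simić [6] showed that $\mathcal G_2((\sqrt5-1)/2)$ is finitely based, and Chen, Cha, Shan and Liu [2] determined this class. I know of no finite-basis result for $\mathcal G_2(\lambda)$ with larger $\lambda$. Jiang and Polyanskii [10] proved that the class $\mu_1\ge-\tau$ is finitely based exactly when $\tau<\lambda^*$. The case $\tau=2$ is due to Rao, Singhi and Vijayan [12].

**Limit points.** Hoffman [8] and Shearer [13] proved that $c_1=\sqrt{2+\sqrt5}$. Wu, Qian and Peng [14] record the bounds $\sqrt2-1\le c_2\le\sqrt{2+\sqrt5}$, which they credit to Zhang and Chen [15]. They suggest that $c_2\ge1/2$ and leave this as a problem.

### New results

**Theorem A.** *The class $\mathcal G_2(\lambda)$ is finitely based if and only if $\lambda<\lambda^*-1$. The second largest eigenvalues of graphs that are smaller than $\lambda^*-1$ form a well-ordered set, and*
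$$c_2=\lambda^*-1 .$$

The inequality $c_2\le\lambda^*-1$ follows quickly from [10]. The substance of Theorem A lies below the threshold.

A *symmetric family* is a sequence of graphs $B_n$ on the vertex sets $V_0\cup(V_1\times\{1,\dots,n\})$, with $V_0,V_1$ fixed and finite, such that $B_{n+1}$ induces $B_n$ and every permutation of $\{1,\dots,n\}$ acts as an automorphism of $B_n$. The whole family is determined by $B_2$.

**Theorem B.** *There is a finite list of symmetric families such that $\lambda_2(G)\le1$ if and only if $G$ satisfies (1) or is an induced subgraph of a member of one of these families.*

Define $a_0=1$ and $a_{i+1}=a_i(a_i+1)$. The sequence begins $1,2,6,42,1806$.

**Theorem C.**

1. *The class $\mathcal G_k(\lambda)$ is finitely based for every $k$ if and only if $\lambda\le1$.*
2. *For $k\ge3$ we have $1<c_k\le1+1/a_{2k-2}$. In particular, $c_3\le1+1/1806$.*
3. *For every $k\ge0$, the class of graphs with at most $k$ eigenvalues less than $-2$ is finitely based.*

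The finiteness proofs use compactness. They do not list the forbidden graphs or the families in Theorem B. Thus Hoffman's problem is solved here only up to a finite list that is not made explicit.

### Method

We start from the idea of [2]. A small induced subgraph accounts for the negative inertia of a shifted adjacency matrix, the rest is positive semidefinite, and the two parts interact through a Schur complement, the shifted coronal. In [2] there are five such small graphs, and their neighbourhoods are analysed by hand.

We replace that analysis by weak limits in an infinite graph. This yields a structure theorem (Theorem 4) for any number of negative directions. In Section 5 we use coronals in the opposite direction, to prescribe eigenvalues. The use of indefinite spaces to study $\lambda_2$ goes back to Neumaier and Seidel [11].

## 2. Preliminaries

Write $n_-(M)$ for the number of negative eigenvalues of a real symmetric matrix $M$, and $M[S]$ for its principal submatrix on $S$. Thus $\lambda_k(G)\le\lambda$ if and only if $n_-(\lambda I-A(G))<k$. We use repeatedly that $n_-$ is the sum of its values on a nonsingular principal block and on the Schur complement of that block.

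Since $A(\overline H)=J-I-A(H)$ and $J\succeq 0$ has rank one,
$$-1-\mu_{j+1}(H)\le\lambda_{j+1}(\overline H)\le-1-\mu_j(H).\tag{2}$$

We need two results of Jiang and Polyanskii [10]. A signed graph has a symmetric adjacency matrix with zero diagonal and entries in $\{0,\pm1\}$.

**(JP1)** For every $\tau<\lambda^*$ there is $N_0=N_0(\tau)$ such that every signed graph with smallest eigenvalue less than $-\tau$ has an induced subgraph on at most $N_0$ vertices with the same property. We take $N_0\ge2$.

**(JP2)** Every real number at most $-\lambda^*$ is a limit point of the smallest eigenvalues of graphs.

A *$\tau$-matrix* is a symmetric matrix with off-diagonal entries in $\{0,\pm1\}$ and diagonal entries in $\{0\}\cup\{\tau,\tau-1,\tau-2,\dots\}$. The next proof uses Hoffman's device of attaching large cliques [9].

**Lemma 1.** *Let $\tau<\lambda^*$, and let $P$ be a finite $\tau$-matrix whose principal submatrices of order at most $N_0(\tau)$ are positive semidefinite. Then $P\succeq0$.*

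*Proof.* A row with zero diagonal entry vanishes and may be deleted. So assume $P_{vv}=\tau-j_v>0$ with integers $j_v\ge0$. If all $j_v$ are zero, apply (JP1). Otherwise $\tau>1$.

Take the signed graph given by the off-diagonal entries of $P$. For each $v$, add $j_v$ disjoint copies of $K_m$ and join them completely to $v$, with all new edges positive. Call the result $\Sigma$. In $A(\Sigma)+\tau I$, each new clique has the positive definite block $(\tau-1)I+J$. The Schur complement of these blocks is
$$P_m=P+\frac{\tau-1}{m+\tau-1}\operatorname{diag}(j_v).$$

Any set of at most $N_0$ vertices of $\Sigma$ lies in the subgraph formed by a set $S$ of at most $N_0$ original vertices and their cliques. This subgraph has smallest eigenvalue at least $-\tau$, because $P_m[S]\succeq P[S]\succeq0$. By (JP1), $A(\Sigma)+\tau I\succeq0$, and hence $P_m\succeq0$. Let $m\to\infty$. ∎

**Lemma 2.** *If $\mathcal G_k(\lambda)$ is finitely based, then for some $\varepsilon>0$ no graph has $\lambda_k\in(\lambda,\lambda+\varepsilon)$. In particular, $\lambda<c_k$.*

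*Proof.* Let $\lambda+\varepsilon$ be the minimum of $\lambda_k$ over the minimal forbidden graphs, and apply interlacing. ∎

## 3. Decomposing an infinite graph

Let $G$ be a possibly infinite graph with vertex set $V$, and let $Y\subseteq V$ be finite. Each vertex of $Y$ has a *$Y$-type* of its own. The $Y$-type of any other vertex is its neighbourhood in $Y$. We use the following condition.

**(S)** For every finite $Y$, each class of vertices of one $Y$-type contains an infinite clique or has finite clique number.

An infinite matrix is called positive semidefinite if all its finite principal submatrices are.

**Proposition 3.** *Suppose that $\lambda\le1$, or that $k=2$ and $\lambda<2$. Let $G$ satisfy (S), put $M=\lambda I-A(G)$, and suppose that $n_-(M[S])<k$ for all finite $S\subseteq V$. Then there is a finite set $Y\subseteq V$ such that*
$$M_{uv}=C_{c(u)c(v)}+P_{uv}\qquad(u,v\in V),\tag{3}$$
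*where $c(v)$ is the $Y$-type of $v$, the matrix $C$ is symmetric with $n_-(C)<k$, and $P$ is a positive semidefinite $(\lambda+1)$-matrix. If $(k,\lambda)=(2,1)$, we can also arrange that*
$$C=-bb^{\mathsf T}\text{ for a }0/1\text{ vector }b,\quad\text{or}\quad P_{vv}\le1\text{ for all }v.\tag{4}$$

*Proof.*

**Step 1: a vector representation.** Let $\kappa<k$ be the maximum of $n_-(M[X])$ over finite sets $X$, and choose an inclusion-minimal $X$ attaining it. Then $M[X]$ is nonsingular. Indeed, if a kernel vector had a nonzero $v$-coordinate, then $M[X]$ would be congruent to $M[X\setminus\{v\}]\oplus(0)$.

Put $p_v=M[X]^{-1}(M_{uv})_{u\in X}$. The matrix with entries $M_{uv}-p_u^{\mathsf T}M[X]p_v$ vanishes on the rows of $X$, and elsewhere it is the Schur complement of $M[X]$. It is positive semidefinite by the maximality of $\kappa$. Hence it is the Gram matrix of vectors $h_v$ whose span is dense in a real Hilbert space $\mathcal H$.

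On the Hilbert space $\mathcal K=\mathbb R^X\oplus\mathcal H$ define the continuous bilinear form
$$[(p,h),(p',h')]=p^{\mathsf T}M[X]p'+\langle h,h'\rangle .$$
Every Gram matrix for this form has at most $\kappa$ negative eigenvalues. The vectors $x_v=(p_v,h_v)$ satisfy $[x_u,x_v]=M_{uv}$. Their span is dense in $\mathcal K$, since the $x_v$ with $v\in X$ form the standard basis of $\mathbb R^X$. They form a bounded set, since $p_v$ and $\|h_v\|$ depend only on the $X$-type of $v$.

A *limit vector* is a weak limit $z$ of a sequence $x_{v_i}$, where the $v_i$ are distinct vertices of one $X$-type. By weak sequential compactness, every infinite set of vertices contains such a sequence. The following facts are immediate.

* For every vertex $v$ we have $[z,x_v]\in\{0,-1\}$. The value is $-1$ exactly when $v$ is adjacent to all but finitely many $v_i$.
* For limit vectors $z,z'$ we have $[z,z']\in\{0,-1\}$.
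* If the $v_i$ form a clique, then $[z,z]=-1$. If they are independent, then $[z,z]=0$.
* If $v$ has the same $X$-type as the $v_i$, then $x_v-z\in\mathcal H$.

In Steps 2–5 we find a splitting $x_v=f_v+g_v$ with the following properties.

**(a)** The $f_v$ take only finitely many values.

**(b)** $[f_u,g_v]=0$ for all $u,v$.

**(c)** The matrix $P=([g_u,g_v])$ is a positive semidefinite $(\lambda+1)$-matrix.

**Step 2: the case where $k=2$ and $G$ has an infinite clique.** This is a limit form of the clique reduction in [1]. The clique gives a limit vector $z$ with $[z,z]=-1$. Put
$$b_v=-[z,x_v]\in\{0,1\},\qquad f_v=b_vz,\qquad g_v=x_v-f_v .$$
Then $[z,g_v]=0$. As $\kappa\le1$, the form is positive semidefinite on the orthogonal complement of $z$. Moreover $P_{uv}=M_{uv}+b_ub_v$. So (a)–(c) hold.

In Steps 3–5 we exclude this case. Put $\rho=\lambda$ if $G$ has no infinite clique, and $\rho=\lambda+1$ otherwise. The hypotheses give
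$$\rho\le2,\quad\text{with equality only if }\lambda=1.\tag{5}$$

**Step 3: finitely many centres.** We construct a finite set $F\subseteq V$, a finite set $Z$ of limit vectors, and a vector $z(v)\in Z$ for each $v\notin F$, such that
$$r_v:=x_v-z(v)\in\mathcal H,\qquad \|r_v\|^2\in\{\lambda-1,\lambda,\lambda+1\},\qquad\|r_v\|^2\le\rho.\tag{6}$$
We treat each of the finitely many $X$-type classes $W$ separately.

If $W$ contains an infinite clique, take a limit vector $z$ from that clique and put $z(v)=z$ for all $v\in W$. Then $\|r_v\|^2=\lambda-2[z,x_v]-1=\lambda\pm1$.

Otherwise $W$ has finite clique number, by (S). Put $W_0=W$. As long as $W_{i-1}$ is infinite, use Ramsey's theorem to choose in it an infinite independent sequence $I_i$ with a limit vector $z_i$. Then put
$$W_i=\{v\in W_{i-1}:[z_i,x_v]=-1\}.$$
For $i<l$, every vertex of $I_l$ is adjacent to all but finitely many vertices of $I_i$. So if $I_1,\dots,I_m$ are defined, we can form a clique of size $m$ by choosing vertices successively from $I_m,I_{m-1},\dots,I_1$.

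The process therefore stops with a finite set $W_m$, which we add to $F$. Every other $v\in W$ satisfies $[z_i,x_v]=0$ for some $i$. Put $z(v)=z_i$; then $\|r_v\|^2=\lambda$. This proves (6).

Let $Z^+=Z\cup\{x_u:u\in F\}$, a finite set. Expanding the products shows that, for distinct $u,v\notin F$ and $w\in Z^+$,
$$\langle r_u,r_v\rangle\in\mathbb Z,\qquad[r_v,w]\in\mathbb Z.\tag{7}$$

**Step 4: removing unit vectors.** Call $y\in\mathcal H$ *integral* if $[y,w]\in\mathbb Z$ for every $w$ in
$$\Omega=Z^+\cup\{r_u:u\notin F\}.$$
Integral vectors are closed under sums, differences and weak limits. By Zorn's lemma, choose a maximal orthonormal set $E$ of integral vectors; it may be empty.

By Bessel's inequality, each $w\in\Omega$ has $[e,w]\ne0$ for only finitely many $e\in E$. For $v\notin F$ put
$$s_v=r_v-\sum_{e\in E}\langle r_v,e\rangle e .$$
Then $s_v\perp E$, $\|s_v\|^2\le\rho$ and $\langle s_v,r_u\rangle=\langle s_v,s_u\rangle$. Also, (7) holds with $s$ in place of $r$.

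*Claim 1. For each $w\in\Omega$, only finitely many $v$ have $[s_v,w]\ne0$.*

Suppose not. Choose distinct such vertices $v_i$ for which $s_{v_i}$ converges weakly to a vector $y$. For each $w'\in\Omega$, the number $[s_{v_i},w']$ is an integer for all but at most one $i$. Hence $y$ is integral and $|[y,w]|\ge1$. Also $y\perp E$, so
$$\|y\|^2=\lim\langle y,s_{v_i}\rangle=\lim\langle y,r_{v_i}\rangle$$
is a positive integer. It is at most $\rho$, and it is not $1$ by the maximality of $E$. By (5), $\|y\|^2=2$ and $\lambda=1$.

It follows that $\|r_{v_i}-y\|^2\le4-2\langle r_{v_i},y\rangle\to0$. But distinct vertices $u,v$ with $z(u)=z(v)$ satisfy $\|r_u-r_v\|^2=2-2M_{uv}\ge2$. As $Z$ is finite, this is a contradiction.

Now let $\Gamma$ be the graph on $V\setminus F$ in which distinct $u,v$ are adjacent when $\langle s_u,s_v\rangle\ne0$. By Claim 1, all its degrees are finite.

*Claim 2. Every component of $\Gamma$ is finite.*

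Suppose not. König's lemma, applied to a breadth-first spanning tree of an infinite component, gives an infinite induced path $v_1v_2\cdots$. Choose $t_i=\pm s_{v_i}$ so that $\langle t_i,t_{i+1}\rangle\le-1$ for all $i$, and put $\sigma_j=t_1+\dots+t_j$. Then
$$0\le\|\sigma_j\|^2\le j\rho-2(j-1)\qquad\text{for all }j .$$
Hence $\rho=2$ and $\lambda=1$.

Since $\lambda$ is now an integer, each $t_i$ is a nonzero integral vector with integer squared norm. The maximality of $E$ gives $\|t_i\|^2=2$. If $\langle t_i,t_{i+1}\rangle=-2$, then $t_{i+1}=-t_i$. This is impossible, as $t_{i+2}$ is orthogonal to exactly one of the two. So $\langle t_i,t_{i+1}\rangle=-1$.

Consequently $\|\sigma_j\|^2=2$, and $\langle\sigma_i,\sigma_j\rangle=1$ for $i\ne j$. A weak subsequential limit $y$ of the $\sigma_j$ satisfies $\langle y,\sigma_i\rangle=1$ for all $i$, so $\|y\|^2=1$. It is integral and orthogonal to $E$, contradicting maximality.

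**Step 5: the splitting.** Let $F'$ be the union of the components of $\Gamma$ that contain a vertex $v$ with $[s_v,w]\neq0$ for some $w\in Z^+$. By Claims 1 and 2, $F'$ is finite. Put
$$\Omega_0=Z^+\cup\{r_u:u\in F'\},\qquad E_0=\{e\in E:[e,w]\ne0\text{ for some }w\in\Omega_0\}.$$
Both sets are finite.

For $v\in F\cup F'$ put $g_v=0$. For all other $v$ put
$$g_v=r_v-\sum_{e\in E_0}\langle r_v,e\rangle e=s_v+\sum_{e\in E\setminus E_0}\langle r_v,e\rangle e .\tag{8}$$
Let $f_v=x_v-g_v$.

For $v\notin F\cup F'$, the vector $f_v$ is $z(v)$ plus a combination of $E_0$ with bounded integer coefficients. This proves (a).

Every $f_u$ lies in the span of $\Omega_0\cup E_0$. Let $v\notin F\cup F'$. Then $s_v$ is orthogonal to $Z^+$ and to $E_0$. It is also orthogonal to $r_u$ for $u\in F'$, since $u$ and $v$ lie in different components of $\Gamma$. Each $e\in E\setminus E_0$ is orthogonal to $\Omega_0\cup E_0$ as well. The second expression in (8) now gives (b).

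The matrix $P$ is positive semidefinite because $g_v\in\mathcal H$. By (6)–(8), its diagonal entries have the required form, and its off-diagonal entries are integers of absolute value at most $2$. Suppose $|P_{uv}|=2$ with $u\neq v$. Then $\|g_u\|^2=\|g_v\|^2=2$, which forces $g_u=r_u$ and $g_v=r_v$. By (b), $P_{uv}=M_{uv}-[z(u),z(v)]\in\{0,\pm1\}$, a contradiction. This proves (c).

**Step 6: finitely many vertices determine $[f_u,f_v]$.** This step applies in all cases. By (b),
$$M_{uv}=[f_u,f_v]+P_{uv}\qquad\text{and}\qquad[f_u,f_v]=[x_u,f_v].$$
By (a), there is $\delta>0$ such that distinct values of $[f_u,f_v]$ differ by more than $\delta$.

The $x_u$ are bounded and have dense span. So for each of the finitely many values $f$ of the $f_v$, there is a finite linear combination $f'$ of the vectors $x_y$ with $|[x_u,f-f']|<\delta/2$ for all $u$. Let $Y$ consist of all vertices used in these combinations.

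If $u,u'$ have the same $Y$-type, then $[x_u,f']=[x_{u'},f']$. Hence $|[f_u,f]-[f_{u'},f]|<\delta$, and the two numbers are equal. By symmetry, $C_{c(u)c(v)}=[f_u,f_v]$ is well defined. As a Gram matrix in $\mathcal K$, it has $n_-(C)\le\kappa<k$. This proves (3).

If $(k,\lambda)=(2,1)$, then either Step 2 applies and $C=-bb^{\mathsf T}$, or $\rho=1$ and $P_{vv}\le1$ for all $v$. This proves (4). ∎

## 4. The structure of finite graphs

Fix $k$ and $\lambda$. A *decomposition of size $q$* of a finite graph $G$ is an identity (3) for $M=\lambda I-A(G)$, in which

* $c$ is any map of $V(G)$ onto $\{1,\dots,q\}$;
* $C$ is symmetric with $n_-(C)<k$;
* $P$ is a positive semidefinite $(\lambda+1)$-matrix;
* (4) holds if $(k,\lambda)=(2,1)$.

**Theorem 4.** *Suppose that $\lambda\le1$, or that $k=2$ and $\lambda<\lambda^*-1$. There is $N=N(k,\lambda)$ such that the following are equivalent for every finite graph $G$.*

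1. *$G\in\mathcal G_k(\lambda)$.*
2. *Every induced subgraph of $G$ with at most $N$ vertices lies in $\mathcal G_k(\lambda)$.*
3. *$G$ has a decomposition of size at most $N$.*

*In particular, $\mathcal G_k(\lambda)$ is finitely based.*

*Proof.* For any $N$, statement 3 implies statement 1, since (3) gives $n_-(M)\le n_-(C)$. Statement 1 implies statement 2 by interlacing.

Suppose that for each $n$ some graph $G_n$ satisfies statement 2 but not statement 3 with $N=n$. Let $G_\infty$ be the ultraproduct of the $G_n$ along a nonprincipal ultrafilter $\mathcal U$. "Almost all" refers to $\mathcal U$.

By Łoś's theorem, each finite induced subgraph of $G_\infty$ occurs in almost all $G_n$, so it lies in $\mathcal G_k(\lambda)$.

The graph $G_\infty$ also satisfies (S). Indeed, a type class over a finite set is an ultraproduct of sets $W_n\subseteq V(G_n)$. If the clique numbers of the $G_n[W_n]$ are bounded on some member of $\mathcal U$, the class has finite clique number. Otherwise the ultraproduct of maximum cliques of the $G_n[W_n]$ is an infinite clique.

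Apply Proposition 3 to $G_\infty$, obtaining $Y$, $C$ and $P$. Choose representatives of the vertices of $Y$. For almost all $n$, their coordinates form a copy $Y_n$ of $Y$ in $G_n$.

Let $N_0=N_0(\lambda+1)$, which is defined since $\lambda+1<\lambda^*$. Up to isomorphisms fixing $Y$ pointwise, there are finitely many extensions of $G_\infty[Y]$ by at most $N_0$ vertices. By Łoś's theorem, for almost all $n$ exactly the same extensions occur over $Y_n$ in $G_n$ as over $Y$ in $G_\infty$.

For such an $n$, let $c_n$ be the $Y_n$-type map and define
$$(P_n)_{uv}=(\lambda I-A(G_n))_{uv}-C_{c_n(u)c_n(v)} .$$
Every principal submatrix of $P_n$ of order at most $N_0$ is a principal submatrix of $P$. So $P_n$ is a $(\lambda+1)$-matrix, and $P_n\succeq0$ by Lemma 1. Condition (4), when required, is inherited too.

Thus almost all $G_n$ have a decomposition of one fixed size. For large $n$ this contradicts the choice of $G_n$. ∎

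### Proof of Theorem B

Condition (1) implies $n_-(I-A(G))\le1$, and hence $\lambda_2(G)\le1$.

Now let $\lambda_2(G)\le1$, and suppose that (1) fails. By Theorem 4 and (4), $G$ has a decomposition of size $q\le N(2,1)$ with $P_{vv}\in\{0,1\}$. By (3), all entries of $C$ lie in $\{-2,-1,0,1\}$. So there are finitely many possibilities for $C$.

Unit vectors with integer inner product are equal, opposite or orthogonal. Hence $P$ is the Gram matrix of vectors $g_v\in\{0,\pm e_1,\pm e_2,\dots\}$, where the $e_i$ are orthonormal. Distinct vertices $u,v$ have distinct labels $(c(v),g_v)$, since $M_{uv}\ne1=M_{uu}$.

Call $\{v:g_v=0\}$ the *core*, and call each nonempty set $\{v:g_v=\pm e_i\}$ a *block*. The *shape* of a block is the set of pairs (colour $c(v)$, sign of $g_v$) of its vertices. It is a subset of $\{1,\dots,q\}\times\{+,-\}$. Record the following data:

* the matrix $C$;
* the colours in the core;
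* for each shape, whether it occurs in $G$ zero times, once, or at least twice.

There are finitely many possible records.

From the record of $G$, form a labelled set consisting of the core, one block of each shape that occurs once, and $n$ blocks of each shape that occurs at least twice. Use a different $e_i$ for each block. Let $M_n$ be the matrix with entries $C_{c(u)c(v)}+\langle g_u,g_v\rangle$ on this set.

Any two distinct blocks in this set have the same shapes as two distinct blocks of $G$. Hence every diagonal entry of $M_n$ is $1$, and every off-diagonal entry occurs as an off-diagonal entry of $I-A(G)$. So $M_n=I-A(B_n)$ for a graph $B_n$.

The $B_n$ form a symmetric family that depends only on the record. They satisfy $\lambda_2(B_n)\le1$, because $n_-(M_n)\le n_-(C)\le1$. For large $n$, the graph $B_n$ contains $G$ as an induced subgraph. The families arising from the finitely many records form the required list. ∎

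### Proof of Theorem A

Let $k\ge2$, and let $kH$ be the disjoint union of $k$ copies of a graph $H$. Its complement is connected, and (2) gives $\lambda_k(\overline{kH})=-1-\mu_1(H)$. By (JP2),
$$c_k\le\lambda^*-1\qquad(k\ge2).\tag{9}$$
By Lemma 2, $\mathcal G_2(\lambda)$ is therefore not finitely based when $\lambda\ge\lambda^*-1$.

For $\lambda<\lambda^*-1$ the class is finitely based by Theorem 4, and Lemma 2 gives $c_2>\lambda$. Hence $c_2=\lambda^*-1$.

Finally, second largest eigenvalues are at least $-1$. A strictly decreasing sequence of them below $\lambda^*-1$ would converge from above to some $\lambda<\lambda^*-1$, contradicting Lemma 2. ∎

## 5. Higher eigenvalues

The first lemma uses the rank-one coronal identity of [2].

**Lemma 5.** *If $\mu_j(H)<0$, then the connected graphs $G_n=\overline{H\cup nK_1}$ satisfy $\lambda_{j+1}(G_n)\to-1-\mu_j(H)$ as $n\to\infty$.*

*Proof.* The upper bound follows from (2). For the lower bound, take $0<t<-\mu_j(H)$ with $-t$ not an eigenvalue of $H$. The matrix $M=A(H\cup nK_1)+tI$ is nonsingular and has $n_-(M)\ge j$. For large $n$,
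$$\mathbf 1^{\mathsf T}M^{-1}\mathbf 1=\mathbf 1^{\mathsf T}(A(H)+tI)^{-1}\mathbf 1+n/t>1 .$$
Comparing the two Schur complements in $\begin{pmatrix}M&\mathbf 1\\ \mathbf 1^{\mathsf T}&1\end{pmatrix}$ gives $n_-(M-J)=n_-(M)+1\ge j+1$. Since $M-J=(t-1)I-A(G_n)$, we get $\lambda_{j+1}(G_n)>t-1$. Let $t$ tend to $-\mu_j(H)$. ∎

We now construct line graphs with a prescribed coronal, in the spirit of the density constructions in [10, 13]. Fix $0<\varepsilon\le1/2$ and put $\tau=2+\varepsilon$.

Let $T$ be a tree with root $o$, line graph $L(T)$ and vertex–edge incidence matrix $B$. Then $A(L(T))+\tau I=B^{\mathsf T}B+\varepsilon I$, and $b=B^{\mathsf T}e_o$ is the indicator vector of the edges at $o$. Define $d(T)$ by
$$b^{\mathsf T}(A(L(T))+\tau I)^{-1}b=1-d(T).$$
Since $B(B^{\mathsf T}B+\varepsilon I)^{-1}B^{\mathsf T}=I-\varepsilon(BB^{\mathsf T}+\varepsilon I)^{-1}$, we have
$$d(T)=\frac{\varepsilon}{\gamma(T)},\qquad\text{where}\quad\gamma(T)=\frac1{((BB^{\mathsf T}+\varepsilon I)^{-1})_{oo}}\ge\varepsilon .$$

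The one-vertex tree has $\gamma=\varepsilon$. Join a new root to the roots of $n$ copies of $T$. Taking the Schur complement onto the new root shows that the new tree has $\gamma=\varphi_n(\gamma(T))$, where
$$\varphi_n(y)=\varepsilon+n-\frac n{1+y}=\varepsilon+\frac{ny}{1+y}.$$
In particular, the star with $m\ge0$ edges, rooted at its centre, has $d$-value
$$d_m=\frac{1+\varepsilon}{1+\varepsilon+m}.$$

**Lemma 6.** *Every number in $(0,\varepsilon]$ lies in the closure of the set of values $d(T)$.*

*Proof.* It suffices to show that
$$\Delta=\sup_{x\ge1}\ \inf_T|\log x-\log\gamma(T)|$$
is zero. The stars show that $\Delta$ is finite.

Given $x\ge1$, put $n=\lfloor x-\varepsilon\rfloor+1$. Then $(x-\varepsilon)/n\in[1/2,1)$, so $x=\varphi_n(y)$ for some $y\ge1$. For all $u\ge\varepsilon$,
$$0\le\frac{u\,\varphi_n'(u)}{\varphi_n(u)}\le\frac1{1+u}\le\frac1{1+\varepsilon}.$$
So $\varphi_n$ contracts logarithmic distances by the factor $1/(1+\varepsilon)$. Approximating $y$ by values $\gamma(T)$ and applying $\varphi_n$ gives $\Delta\le\Delta/(1+\varepsilon)$. Hence $\Delta=0$. ∎

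**Lemma 7.** *Let $j\ge2$, $1/a_{2j}\le\varepsilon\le1/2$ and $0<\theta<\varepsilon$. Then some graph $H$ satisfies $|\mu_j(H)+\tau|\le\theta$.*

*Proof.* Put $p=\lfloor j\tau\rfloor+1\ge2j+1$ and $R_0=p-j\tau\in(0,1]$.

Given $R_i\in(0,1]$, take the least $m$ with $d_m<R_i$, and put $R_{i+1}=R_i-d_m$. Here $m\ge1$, and $1/d_m\le1/d_{m-1}+1\le1/R_i+1$. Therefore
$$0<R_{i+1}\le\frac{R_i^2}{1+R_i}.$$
By induction $R_i\le1/a_i$, so $0<R_{p-1}\le\varepsilon$.

Take the $p-1$ stars chosen in this way. By Lemma 6, take one further tree $T$ with $|d(T)-R_{p-1}|<\theta$. Let $L$ be the disjoint union of the line graphs of these $p$ trees, and let $b$ indicate the edges at their roots. For $t>2$ the matrix $A(L)+tI$ is positive definite. The function
$$\eta(t)=b^{\mathsf T}(A(L)+tI)^{-1}b$$
is decreasing there, and $|\eta(\tau)-j\tau|<\theta$ by construction.

Form $H_n$ from $L$ as follows. Add independent vertices $y_1,\dots,y_j$, and join $y_1$ to the support of $b$. For each $i<j$, add $n$ new vertices adjacent exactly to $y_i$ and $y_{i+1}$.

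For $t>2$, the block of $A(H_n)+tI$ outside $\{y_1,\dots,y_j\}$ is positive definite. Its Schur complement is the $j\times j$ matrix
$$S_n(t)=tI-\eta(t)e_1e_1^{\mathsf T}-\frac nt\,Q,\qquad Q=\sum_{i<j}(e_i+e_{i+1})(e_i+e_{i+1})^{\mathsf T}.$$
The matrix $Q$ is positive semidefinite, and its kernel is spanned by $w=(1,-1,1,\dots)^{\mathsf T}$. Moreover,
$$w^{\mathsf T}S_n(t)w=jt-\eta(t).$$

At $t=\tau+\theta$ this number is positive. So $n_-(S_n(t))<j$, and $\mu_j(H_n)\ge-\tau-\theta$.

At $t=\tau-\theta$ it is negative. Then the form $tI-\eta(t)e_1e_1^{\mathsf T}$ is negative on a neighbourhood of $\pm w/\|w\|$ in the unit sphere. On the rest of the sphere, $Q$ is bounded below by a positive constant. So $S_n(t)$ is negative definite for large $n$, which gives $\mu_j(H_n)<-\tau+\theta$. ∎

### Proof of Theorem C

*Part 2.* Let $k\ge3$. Lemmas 5 and 7 with $j=k-1$ show that the closure of $\Lambda_k$ contains $[1+1/a_{2k-2},\,3/2]$. Together with (9), this gives $c_k\le1+1/a_{2k-2}$. Theorem 4 with $\lambda=1$ and Lemma 2 give $c_k>1$.

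*Part 1.* For $\lambda\le1$, apply Theorem 4. If $\lambda>1$, then $c_k\le\lambda$ for large $k$ by part 2. For these $k$, Lemma 2 shows that $\mathcal G_k(\lambda)$ is not finitely based.

*Part 3.* Suppose that $\mu_{k+1}(H)<-2$. By Lemma 5, $\lambda_{k+2}(\overline{H\cup nK_1})>1$ for large $n$. By Theorem 4, this graph has an induced subgraph on at most $N(k+2,1)$ vertices with $\lambda_{k+2}>1$. That subgraph has the form $\overline{H'\cup n'K_1}$, where $H'$ is an induced subgraph of $H$.

By (2), $\mu_{k+1}(H'\cup n'K_1)<-2$, and hence $\mu_{k+1}(H')<-2$. So every minimal graph with more than $k$ eigenvalues less than $-2$ has at most $N(k+2,1)$ vertices. ∎
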